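\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ca}{\mathcal C_c^{\infty}}
\newcommand{\Oo}{\mathbb O^0}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\ts}{\tilde s}
\newcommand{\hTheta}{\widehat\Theta}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ext}{Ext}

\title[Exceptional $\Theta$-correspondences]{Exceptional $\Theta$-correspondences:\\ exactness and Iwahori-spherical representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be the minimal representation of a split $p$-adic group of type $E_7$ or $E_8$. We prove that the $\Theta$-lift from $G_2$ defined by $V$ is an exact functor. We then compute the irreducible quotients of the lift to $F_4$ of every irreducible Iwahori-spherical representation of $G_2$, and find exactly where Howe duality fails for these representations. For example, the lift of a spherical representation has two irreducible quotients if the representation is non-trivial and $q$ is an eigenvalue of its Satake parameter, and has one otherwise.
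\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a $p$-adic field whose residue field has $q$ elements. Let $V$ be the minimal representation of a split, simply connected group $G$ of type $E_7$ or $E_8$ over $F$. The group $G$ contains a dual pair
$$
G_2\times H,\qquad H=Sp_6 \text{ or } F_4 \text{ respectively.}
$$
For a smooth representation $Y$ of $G_2$, consider the representation
$$
\Theta(Y)=(V\otimes Y)_{G_2}
$$
of $H$. If $\pi$ is irreducible, then $\pi^\vee\otimes\Theta(\pi)$ is the largest $\pi^\vee$-isotypic quotient of $V$. Let $\theta(\pi)$ be the largest semisimple quotient of $\Theta(\pi)$. Howe duality is the assertion that $\theta(\pi)$ is irreducible or zero, and determines $\pi$ when it is non-zero.

Magaard and Savin \cite{MS} studied these lifts for tempered spherical $\pi$. For $H=F_4$ they showed that the irreducible quotients of $\Theta(\pi)$ are summands of an explicit induced representation, whose irreducibility they left open. Gan and Savin \cite{GS} have since proved Howe duality for all representations in $E_6$ and $E_7$. For $G_2\times F_4$ the published results known to us are partial. Some induced representations are lifted in \cite{KS}, the trivial representation of $F_4$ is lifted in \cite{BGS}, and real spherical representations are treated in \cite{LS}. For classical dual pairs, the homological study of $\Theta$ was begun in \cite{APS}. Prasad \cite{P} has proposed treating $\Theta$ as a functor, and the Weil representation of $GL_n\times GL_m$ is known to be projective over $GL_n$ for $m\geq 2n-1$ \cite{CL}.

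Our first result (Theorem \ref{exact}) is that \emph{$\Theta$ is an exact functor on all smooth representations of $G_2$}, in both $E_7$ and $E_8$. In particular $\Ext^i_{G_2}(V,\pi)=0$ for every admissible $\pi$ and every $i>0$. In $E_8$ the lift of a non-zero representation is never zero.

Exactness lets us pass from principal series to their subquotients. In this way we extend the theorem of \cite{MS} on $G_2\times F_4$ to every irreducible $\pi$ with an Iwahori-fixed vector (Theorem \ref{main}). Let $P_1\subset G_2$ be the stabilizer of a null line in the Octonions. Then \emph{$\theta(\pi)$ is reducible if and only if $\pi$ is a subquotient of}
$$
\Ind_{P_1}^{G_2}|\det|^t\qquad\text{\emph{for some} } t\neq\pm\tfrac52 .
$$
In that case $\theta(\pi)$ has two summands, except for one $\pi$ where it has three. Exactly one pair of distinct Iwahori-spherical representations has a lift in common. Let $s$ be the Satake parameter of $\pi$, acting on $\C^7$. If $q^3$ is not an eigenvalue of $s$, then $\Theta(\pi)$ is semisimple and we give it in terms of Kazhdan--Lusztig parameters (Theorem \ref{formula}). For spherical $\pi$, the representation $\Theta(\pi)$ is irreducible precisely when neither $q$ nor $q^3$ is an eigenvalue (Theorem \ref{spherical}). This answers the question in \cite{MS}.

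There is no restriction on $p$. For representations without Iwahori-fixed vectors we prove exactness and non-vanishing only. We do not determine the quotients of their lifts.

Here is the plan of the paper. Section 1 recalls two Jacquet modules of $V$ from \cite{MS}. In Section 2 we prove exactness with $V$ replaced by a space of functions on pairs of Octonions. In Section 3 we reduce the case of $V$ to this one by a Fourier--Jacobi functor, a device used in \cite{KS} for $PGL_2\times F_4$. Section 4 lifts principal series, and Section 5 compares the parameters of $G_2$ and $F_4$ by means of a Slodowy slice. In Sections 6 and 7 we compute the lifts, according as $q^3$ is not or is an eigenvalue. Section 8 draws the conclusions about Howe duality.

\section{Minimal representation}

We identify algebraic groups with their $F$-points. Representations are smooth, $\Ind$ denotes normalized induction, and $\varpi$ is a uniformizer. Let $\Oo$ be the space of traceless split Octonions. Then
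$$
\mathfrak g=\mathfrak g_2\oplus\mathfrak h\oplus(\Oo\otimes J^0),
$$
where $J^0$ is the traceless part of a Jordan algebra and has dimension $14$ or $26$.

Let $Z\subset H$ be the root subgroup of the highest root and $\gamma:F^\times\to H$ its coroot. The weights of $\gamma$ on $J^0$ are $0,\pm1$. The weight one space $W$ has dimension $2k$, where $k=2$ for $E_7$ and $k=3$ for $E_8$. Thus $\gamma$ defines a Heisenberg parabolic subgroup $P=MN$ of $G$, and $Z$ is the center of $N$. Put $N_H=N\cap H$. We have an orthogonal decomposition of symplectic spaces
$$
N/Z=N_H/Z\oplus(\Oo\otimes W).
$$
It is preserved by $G_2\times Sp(W)\subset[M,M]$, where $Sp(W)$ is the derived group of $M\cap H$. Let $\Omega$ be the orbit of highest weight vectors in the dual of $N/Z$.

\begin{theorem}[{\cite[Theorem 7.1]{MS}}]\label{heis}
There is an exact sequence of $P$-modules
$$
0\to\ca(\Omega)\to V_Z\to V_N\to0 .
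$$
The group $N$ acts on $\ca(\Omega)$ through the characters given by the points of $\Omega$. The group $M$ acts geometrically, twisted by a character whose value at $\gamma(t)$ is $|t|^b$. The module $V_N$ is a sum of two pieces, on which $\gamma(t)$ acts by $|t|^b$ and $|t|^{b'}$. Here $(b,b')=(6,4)$ for $E_7$ and $(10,6)$ for $E_8$.
\end{theorem}

Let $P_1$ and $P_2$ be the stabilizers in $G_2$ of a null line and of a plane with trivial multiplication in $\Oo$. Their Levi factors are $GL_2$, with modular characters $|\det|^5$ and $|\det|^3$. Let $Q_1$ and $Q_2$ be the stabilizers in $F_4$ of a singular line and of an amber plane in $J^0$, with Levi factors $L_1$ and $L_2$. The group $L_1$ has type $B_3$. The action of $L_2$ on the plane gives an exact sequence $1\to SL_3\to L_2\to GL_2\to1$, and the modular character of $Q_2$ is $|\det|^7$. We inflate representations of $GL_2$ to $Q_2$.

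\begin{theorem}[{\cite[Theorem 7.4]{MS}}]\label{jac}
Let $G=E_8$. The normalized Jacquet module $r_{P_2}(V)$ has a $GL_2\times F_4$-invariant filtration with the following quotients, from bottom to top.
\begin{enumerate}
\item $\Ind_{Q_2}^{F_4}\ca(GL_2)$, where $\ca(GL_2)$ is the regular representation.
\item $\Ind_{B\times Q_1}^{GL_2\times F_4}$ of a twist of $\ca(GL_1)$. Here $B$ is a Borel subgroup, and one of its two diagonal entries acts by $|\cdot|^3$.
\item $(V'\otimes|\det|^{3/2})\oplus|\det|^{7/2}$, where $V'$ is the minimal representation of adjoint $E_7$, restricted to $PGL_2\times F_4$.
\end{enumerate}
\end{theorem}

We have normalized the formulas of \cite{MS}, and we follow the numbering of its arXiv version. There $p$ is assumed odd because of a theorem of M\oe glin and Waldspurger, which Varma \cite{Va} has extended to $p=2$. The results are used for all $p$ in \cite{GS,KS}.

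We write $H_i(S,-)$ for the derived functors of $S$-coinvariants, and use three standard facts (see \cite{BZ} for the underlying theory of sheaves).
\begin{itemize}
\item Twisted Jacquet functors are exact. Those of a group commuting with $S$ therefore commute with $H_i(S,-)$. In a representation of an abelian unipotent group, a vector which vanishes in the twisted Jacquet module of every non-trivial character is fixed.
\item If $S_0\subset S$ are unimodular, then $H_i(S,\ca(S/S_0)\otimes Y)=H_i(S_0,Y)$. This is zero for $i>0$ if $S_0$ is compact or unipotent.
\item Let $S$ act algebraically on $X$. If $H_i(S,\ca(O)\otimes Y)=0$ for all orbits $O$, then $H_i(S,\ca(X)\otimes Y)=0$. Indeed, by Rosenlicht's theorem $X$ has a finite stratification such that each stratum has an invariant map whose fibers are finite unions of orbits. The homology of a stratum is the space of compactly supported sections of a sheaf whose stalks are the homology groups of the fibers.
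\end{itemize}

\section{Functions on pairs of Octonions}

Throughout this section and the next, $i>0$.

\begin{lemma}\label{tree}
Let $Y$ be a smooth representation of $SL_3$ and let $SL_2\subset SL_3$ be a root subgroup. Then $H_i(SL_2,Y)=0$.
\end{lemma}

\begin{proof}
Let $e_0$ be an edge of the tree of $SL_2$, with vertices $x_0,x_1$. Let $I,K_0,K_1$ be their stabilizers. The action on the tree shows that $H_i=0$ for $i\geq2$, and that $H_1$ is the space of $v\in Y^I$ with
$$
\sum_{g\in K_j/I}gv=0\qquad(j=0,1).
$$
Take such a $v$, and put $v_e=gv$ for the edge $e=ge_0$. The sum of the $v_e$ over the edges at any vertex is zero.

Let $A\cong F^2$ be one of the two unipotent radicals in $SL_3$ normalized by $SL_2$. Choose a $K_0$-stable lattice $\Lambda\subset A$ which fixes $v$, and let $\xi$ be a non-trivial character of $A$. The image of $v_{ge_0}$ in $Y_{A,\xi}$ is zero unless $\xi$ is trivial on $g\Lambda$. This condition confines $gx_0$ to a horoball, centered at the end of the tree determined by $\xi$. On the other hand, $-v_e$ is the sum of the $v_{e'}$ over the $q$ edges $e'$ which continue $e$ away from this end. After sufficiently many such steps all the edges lie outside the horoball. So $v$ vanishes in $Y_{A,\xi}$ for every $\xi\neq1$, and $v$ is fixed by $A$.

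The two groups $A$ generate $SL_3$. Hence $v$ is fixed by $K_0$, and the relation above gives $v=0$.
\end{proof}

Let $x\in\Oo$ be anisotropic. Its stabilizer $S$ in $G_2$ is $SU_3$ if $K=F[x]$ is a field and $SL_3$ if $K$ is split. It acts on $x^\perp\subset\Oo$ as on $K^3$.

\begin{lemma}\label{su3}
If $Y$ is a smooth representation of $G_2$, then $H_i(S,\ca(x^\perp)\otimes Y)=0$.
\end{lemma}

\begin{proof}
Call this space $E$. The Weil representation on $\ca(x^\perp)$ makes $E$ a module for a group $SL_2$ commuting with $S$. The twisted Jacquet modules of $\ca(x^\perp)$ for this group are the spaces of functions on the vectors $y$ of a given non-zero norm. The stabilizer of $y$ in $S$ fixes the quaternion algebra generated by $x$ and $y$. It is either compact or a long root $SL_2$ of $G_2$, and the latter lies in an $SL_3$. By Lemma \ref{tree} the twisted Jacquet modules of $E$ vanish. Hence $SL_2$ acts trivially on $E$, and $E$ is its own Jacquet module.

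Suppose that $K$ is a field. Then $E=H_i(S,\ca(C)\otimes Y)$, where $C$ is the null cone in $x^\perp$. Non-zero points of $C$ have unipotent stabilizers, so evaluation at $0$ embeds $E$ into $H_i(S,Y)$. The torus of $SL_2$ acts on this space by the non-trivial character $\chi_K(t)|t|^3$, where $\chi_K$ is the quadratic character of $K$. So $E=0$.

Suppose that $K$ is split. A partial Fourier transform identifies $\ca(x^\perp)$ with the functions on $3\times2$ matrices, where $S=SL_3$ acts on the left and $SL_2$ on the right. Extend the action to $GL_2$ by
$$
(gf)(m)=|\det g|^{3/2}f(mg).
$$
Then $GL_2$ acts on $E$ through the determinant. Let $d$ be the action of an element of determinant $\varpi$.

Stratify the matrices by rank. Those of rank two have unipotent stabilizers and do not contribute to $H_i$. On the contribution of the zero matrix $GL_2$ acts by $|\det|^{3/2}$. The contribution of rank one is induced, without normalization, from a representation $E_1$ of the upper triangular group on which $\mathrm{diag}(t,1)$ acts by $|t|^{3/2}$. Its unnormalized Jacquet module has two pieces. On one $\mathrm{diag}(t,1)$ acts by $|t|^{3/2}$, and on the other $\mathrm{diag}(1,t)$ acts by $|t|^{1/2}$. Since $E$ is its own Jacquet module, we obtain
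$$
(d-q^{-3/2})^2(d-q^{-1/2})=0 .
$$
The full Fourier transform intertwines the action of $SL_3\times GL_2$ with its twist by transpose-inverse. So the same argument shows that $d^{-1}$ satisfies this equation too. The two equations have no common root, and $E=0$.
\end{proof}

\begin{proposition}\label{pairs}
If $k\geq2$ and $Y$ is a smooth representation of $G_2$, then
$$
H_i\bigl(G_2,\ca((\Oo)^k)\otimes Y\bigr)=0 .
$$
\end{proposition}

\begin{proof}
We may absorb $k-2$ factors into $Y$ and assume $k=2$. Since $\dim\Oo$ is odd, the Weil representation on the first factor makes the homology $E$ a genuine representation of the metaplectic cover of $SL_2$. Its twisted Jacquet modules are obtained by restricting the first variable to the vectors $x$ of a given non-zero norm. The orbit of $x$ contributes
$$
H_i\bigl(S,\ca(x^\perp)\otimes\ca(Fx)\otimes Y\bigr).
$$
This vanishes by Lemma \ref{su3}, since $S$ acts trivially on $Fx$. So the unipotent subgroups of the metaplectic group act trivially on $E$. They generate that group and $E$ is genuine, so $E=0$.
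\end{proof}

\section{Exactness of $\Theta$}

Let $\Omega_0$ be the set of elements of $\Omega$ which are trivial on $N_H$. Using the invariant forms we regard $\Omega_0$ as a subset of $\Oo\otimes W$, so that its elements have a rank.

\begin{lemma}\label{rank}
An element of $\Omega_0$ of rank one has the form $x\otimes w$ with $x$ null. An element of higher rank has a unipotent stabilizer in $G_2$.
\end{lemma}

\begin{proof}
If $\omega\in\Omega$, then $\langle X\omega,\omega\rangle=0$ for all $X$ in the Lie algebra of $[M,M]$, because twice the highest weight is not a root. Write $\omega=\sum x_j\otimes w_j$ with the $w_j$ independent, and let $X$ run through $\mathfrak{sp}(W)$. We find that the $x_j$ span a totally isotropic subspace.

The stabilizer of a non-zero null vector $x$ is the derived group of a conjugate of $P_1$. It preserves a filtration of $x^\perp/Fx$ with quotients $F^2$, $F$, $F^2$, on which it acts through $SL_2$. A vector whose leading term lies in the middle quotient is anisotropic. So a null vector $y\in x^\perp$ independent of $x$ has its leading term in a standard representation of $SL_2$, and the stabilizer of $x$ and $y$ is unipotent.
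\end{proof}

\begin{theorem}\label{exact}
Let $G$ be of type $E_7$ or $E_8$. For every smooth representation $Y$ of $G_2$ and every $i>0$,
$$
H_i(G_2,V\otimes Y)=0\qquad\text{and}\qquad\Ext^i_{G_2}(V,Y^\vee)=0 .
$$
Thus $\Theta$ is an exact functor. If $G=E_8$ and $Y\neq0$, then $\Theta(Y)\neq0$.
\end{theorem}

\begin{proof}
The second space is the dual of the first. Put $E=H_i(G_2,V\otimes Y)$, a smooth representation of $H$.

Let $\psi$ be a non-trivial character of $Z$. Apply the Stone--von Neumann theorem to the Heisenberg subgroup of $N$ attached to $\Oo\otimes W$. The group $G_2$ preserves a polarization coming from one of $W$, so
\begin{equation}\label{FJ}
V_{Z,\psi}\cong\ca((\Oo)^k)\otimes V_\psi
\end{equation}
as $G_2$-modules, where the multiplicity space $V_\psi$ is smooth and non-zero. Proposition \ref{pairs} gives $E_{Z,\psi}=0$. So $Z$ acts trivially on $E$. The conjugates of $Z$ generate $H$, so $H$ acts trivially, and
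$$
E=E_{N_H}=H_i(G_2,V_{N_H}\otimes Y).
$$

By Theorem \ref{heis} we have an exact sequence
$$
0\to\ca(\Omega_0)\to V_{N_H}\to V_N\to0 .
$$
The operator $\gamma(\varpi)-1$ is zero on $E$ and invertible on $V_N$. Hence $E$ is a quotient of $H_i(G_2,\ca(\Omega_0)\otimes Y)$. By Lemma \ref{rank} this embeds into
$$
E_1=H_i(G_2,\ca(\Omega_1)\otimes Y),
$$
where $\Omega_1$ is the set of elements of rank one. The group $G_2\times Sp(W)$ is transitive on the tensors $x\otimes w\neq0$ with $x$ null. Hence $E_1$ is induced, without normalization, from the stabilizer in $Sp(W)$ of a line $Fw$. That stabilizer acts on the inducing space through $F^\times$, by scaling $x$.

Consider a subquotient of $E_1$ on which $Sp(W)$ acts trivially and the scalings of $\Omega_1$ act by a character $\mu$. By the geometric lemma its normalized exponents are conjugate to
$$
(\mu^{\pm1}|\cdot|^{-k},|\cdot|^{1-k},\dots,|\cdot|^{-1}).
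$$
Comparing with the exponent of the trivial representation, we get $\mu=1$ or $\mu=|\cdot|^{\pm2k}$. But $\gamma$ acts trivially on $E$, so by Theorem \ref{heis} the scalings act on $E$ by $|\cdot|^{\pm b}$. Since $b>2k$, we conclude that $E=0$.

Finally let $G=E_8$, so that $k=3$. Take orthogonal anisotropic vectors $x_1,x_2,x_3$ with $x_3$ orthogonal to $x_1x_2$. The triples of this kind with the same norms form a closed subset of $(\Oo)^3$, on which $G_2$ acts simply transitively. By \eqref{FJ}, $\Theta(Y)_{Z,\psi}$ maps onto $(\ca(G_2)\otimes V_\psi\otimes Y)_{G_2}=V_\psi\otimes Y$.
\end{proof}

\noindent\emph{Remark.} The lift from $PGL_3$ in $E_6$ is not exact. The minimal representation has a twisted Jacquet module, for the Heisenberg parabolic of $G_2$, isomorphic to $\ca(PGL_3/T)$ with $T$ a split torus (see \cite[p.~213]{GrS}). Its first $PGL_3$-homology is $H_1(T,\C)=\C^2$.

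\section{Jacquet functor for $G_2$ and principal series}

From now on $G=E_8$. Put $\epsilon=\pi i/\log q$. Exponents of $|\cdot|$ are taken in $\C/2\epsilon\Z$. Write $I_j(\tau)=\Ind_{P_j}^{G_2}\tau$ and $I_j(t,\tau)=I_j(\tau\otimes|\det|^t)$. Let $J_j(t,\St)$ be the Langlands quotient of $I_j(t,\St)$. For $a=(a_1,a_2)$ put
$$
I(a)=I_2(|\cdot|^{a_2}\times|\cdot|^{a_1}),\qquad D(a)=\Ind_{Q_2}^{F_4}(|\cdot|^{a_2}\times|\cdot|^{a_1}).
$$
The simple coroots of $G_2$ take the values $a_1$ and $a_2-a_1$ on $a$. The \emph{short values} of $a$ are the values $a_1$, $a_2$, $a_1+a_2$ of the positive short coroots. The Satake parameter $s$ of $I(a)$ has eigenvalues $1$ and $q^{\pm c}$ on $\C^7$, where $c$ runs through the short values. We call these the eigenvalues of $s$. We call $a$ \emph{dominant} if its real part is dominant, and \emph{good} if no short value is $-3$. A dominant $a$ is good. There are exact sequences
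\begin{gather*}
0\to I_1(t,\St)\to I(1,t-\tfrac12)\to I_1(t,\one)\to0,\\
0\to I_2(t,\St)\to I(t-\tfrac12,t+\tfrac12)\to I_2(t,\one)\to0 .
\end{gather*}

We recall the results of Mui\'c \cite{Mu}, in the notation of \cite[\S3]{GS} with $P_1=Q$ and $P_2=P$. The representation $I(a)$ is irreducible unless some coroot takes the value $1$. Up to the sign of $t$, the representations $I_j(t,\one)$ and $I_j(t,\St)$ are reducible only at
$$
t=\tfrac12,\ \tfrac12+\epsilon,\ \tfrac52\quad(j=1),\qquad\qquad t=\tfrac12,\ \tfrac12+\epsilon,\ \tfrac12\pm\tfrac23\epsilon,\ \tfrac32\quad(j=2).
$$
Apart from $\St$ there are four square-integrable Iwahori-spherical representations $\delta,\delta',\delta_2,\delta_3$. Let $J_0$ be the spherical subquotient of $I(0,1)$, and put $J_j=J_j(\tfrac12,\St)$. In the Grothendieck group,
\begin{equation}\label{muic}
\begin{aligned}
I_1(\tfrac12,\St)&=J_1+\delta+\delta', & I_1(\tfrac12,\one)&=J_0+J_1+J_2,\\
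I_2(\tfrac12,\St)&=J_2+J_1+\delta, & I_2(\tfrac12,\one)&=J_0+J_1+\delta',\\
I_j(\tfrac12+\epsilon,\St)&=J_j(\tfrac12+\epsilon,\St)+\delta_2,\quad & I_2(\tfrac12\pm\tfrac23\epsilon,\St)&=J_2(\tfrac12\pm\tfrac23\epsilon,\St)+\delta_3 .
\end{aligned}
\end{equation}
Since $-1$ belongs to the Weyl group, this classification shows that irreducible Iwahori-spherical representations of $G_2$ are self-dual.

Let $\beta_1,\dots,\beta_4$ be the simple coroots of $F_4$, with $\beta_1,\beta_2$ long. We write an unramified character as the list $\lambda=(\lambda_1,\dots,\lambda_4)$ of its values on them, and $I_{F_4}(\lambda)$ for the principal series. The Levi subgroups $L_1$ and $L_2$ correspond to the nodes $\{2,3,4\}$ and $\{1,3,4\}$. Let $L$ be the Levi subgroup with nodes $\{3,4\}$. Then $D(a)$ is induced from a character of $L$, and is a quotient of $I_{F_4}(\lambda(a))$, where
$$
\lambda(a)=(a_2-a_1,\ a_1-2,\ 1,\ 1).
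$$
The values of the $24$ positive coroots on $\lambda(a)$ are
\begin{equation}\label{values}
1,\ 1,\ 2;\qquad a_2-a_1,\ 2a_1+a_2,\ a_1+2a_2;\qquad c-2,\ c-1,\ c,\ c,\ c+1,\ c+2,
\end{equation}
where $c$ runs through the three short values.

\begin{proposition}\label{induced}
\begin{enumerate}
\item Let $a$ be good and let $\tau$ be a subquotient of $|\cdot|^{a_2}\times|\cdot|^{a_1}$. Then $\Theta(I_2(\tau))\cong\Ind_{Q_2}^{F_4}\tau$. In particular $\Theta(I(a))\cong D(a)$. This also holds in algebraic families of good $a$.
\item For $\tau=\St\otimes|\det|^{-3/2}$ there is an exact sequence
$$
\Ind_{Q_2}^{F_4}\tau\to\Theta(I_2(\tau))\to(V'\otimes\St)_{PGL_2}\to0 .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\Theta(I_2(\tau))=(r_{P_2}(V)\otimes\tau)_{GL_2}$. The bottom piece in Theorem \ref{jac} contributes $\Ind_{Q_2}^{F_4}\tau$. Only the Iwahori components of the other pieces can contribute. Let $z$ and $z'$ be the elements of the Bernstein center of $GL_2$ whose values at $|\cdot|^{c_1}\times|\cdot|^{c_2}$ are
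$$
(1-q^{3-c_1})(1-q^{3-c_2})\qquad\text{and}\qquad 1-q^{3-c_1-c_2}.
$$
Then $z$ kills the Iwahori components of the second piece and of $|\det|^{7/2}$, and $z'$ kills that of $V'\otimes|\det|^{3/2}$. Their transposes act on $\tau$ by $(1-q^{3+a_1})(1-q^{3+a_2})$ and $1-q^{3+a_1+a_2}$. If the transpose is invertible on $\tau$, then the corresponding piece, tensored with $\tau$, has no $GL_2$-homology in any degree. In (1) both are invertible. In (2) we have $a=(-1,-2)$, and the first is invertible.
\end{proof}

Every irreducible Iwahori-spherical $\pi$ is a subquotient of some $I(a)$ with $a$ dominant. By Theorem \ref{exact}, $\Theta(\pi)$ is then a non-zero subquotient of $D(a)$. So it has finite length, and its composition factors are Iwahori-spherical.

\section{Some facts about Kazhdan--Lusztig parameters}

The following facts, from \cite{KL} and \cite[Chapter 8]{CG}, apply to $G_2$, $F_4$ and their Levi subgroups. For a semisimple element $s$ of the dual group, let $Z_s$ be its centralizer and $X_s$ the $q$-eigenspace of $\mathrm{Ad}(s)$. For $x\in X_s$, let $A(s,x)$ be the component group of the stabilizer of $x$ in $Z_s$. Let $\cM(s,x)$ be the module given by the homology of the variety of Borel subalgebras fixed by $s$ and containing $x$. An irreducible representation $\rho$ of $A(s,x)$ is \emph{admissible} if it occurs in $\cM(s,x)$.

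\begin{enumerate}
\item[(K1)] The irreducible Iwahori-spherical representations $\cL(s,x,\rho)$ with Satake parameter $s$ are classified by the $Z_s$-orbits of $x\in X_s$ and the admissible $\rho$. We omit $\rho$ when $A(s,x)$ is trivial. The spherical one is $\cL(s,0)$.
\item[(K2)] The multiplicity of $\cL(s,y,\rho)$ in $\cM(s,x)$ is the total dimension of the stalk at $x$ of the intersection complex $IC(Z_sy,\rho)$.
\item[(K3)] Suppose that $s$ lies in a Levi subgroup in whose Lie algebra $x$ is distinguished. The module $\cM(s,x)$ formed for that Levi subgroup is a direct sum of essentially square-integrable representations. It is a twist of $\St$ if $x$ is regular there. The representation induced from it has the same composition factors as $\cM(s,x)$. If the twist is dominant, the induced representation is a direct sum of standard modules, whose Langlands quotients are the $\cL(s,x,\rho)$.
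\end{enumerate}

Let $Y\mapsto\widehat Y$ be the Iwahori--Matsumoto involution. It is an exact covariant functor which commutes with parabolic induction, inverts unramified characters, and exchanges $\one$ and $\St$. It takes the spherical representation to $\cL(s,x,1)$ with $x$ in the open orbit \cite{BM,Re}. In $G_2$ and $F_4$ it preserves Satake parameters, since $s^{-1}$ is conjugate to $s$.

Let $(e,h,f)$ be a principal $\mathfrak{sl}_2$-triple of the dual group of $L$. Its centralizer in $F_4(\C)$ is $G_2(\C)$, and
$$
\mathfrak f_4=\mathfrak g_2\oplus\mathfrak{sl}_2\oplus(\C^7\otimes\C^5).
$$
If $I(a)$ has Satake parameter $s$, then $D(a)$ has Satake parameter $\ts=s\,q^{h/2}$, as in \cite[Theorem 8.1]{MS}. The $26$-dimensional representation restricts to $(\C^7\otimes\C^3)\oplus\C^5$. So the eigenvalues of $\ts$ on it determine those of $s$, and the class of $\ts$ determines that of $s$.

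If $n\in X_s$, then $e+n\in X_{\ts}$. A regular $n$ occurs only for the parameter of the trivial representation, where $q^3$ is an eigenvalue. We shall not need this case. Choose $\varphi:SL_2(\C)\to G_2(\C)$ attached to $n$ so that $s=u\,\varphi(\mathrm{diag}(q^{1/2},q^{-1/2}))$, with $u$ in the centralizer $C$ of $\varphi$. The product of $\varphi$ with the $SL_2$ of $e$ is attached to $e+n$. Let $\tilde C\supset C$ be its centralizer in $F_4(\C)$. Then $A(s,n)$ and $A(\ts,e+n)$ are the component groups of the centralizers of $u$ in $C$ and $\tilde C$. The type of $e+n$ is read off from its Jordan blocks in dimension $26$, and the tables in \cite{Ca,Re} give the following.
$$
\begin{array}{c|c|c|c|c|c|l}
n & e+n & C & \tilde C & A(s,n) & A(\ts,e+n) & \text{admissible }\tilde\rho\\ \hline
0 & \tilde A_2 & G_2 & G_2 & 1 & 1 & \text{trivial}\\
\text{long root} & \tilde A_2+A_1 & SL_2 & SL_2 & 1 & 1 & \text{trivial}\\
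\text{short root} & C_3(a_1) & SL_2 & SL_2.2 & 1 & \Z/2 & \text{both}\\
\text{subregular},\ u=1 & F_4(a_3) & S_3 & S_4 & S_3 & S_4 & \text{all but the sign}\\
u\text{ of order }2 & F_4(a_3) & S_3 & S_4 & \langle u\rangle & (\Z/2)^2 & \text{the two trivial on }u\\
u\text{ of order }3 & F_4(a_3) & S_3 & S_4 & \langle u\rangle & \langle u\rangle & \text{trivial}
\end{array}
$$
On the side of $G_2$, the admissible $\rho$ are the trivial representation and, in the fourth row, the two-dimensional one. The last three rows give $\delta,\delta',\delta_2,\delta_3$. In every row, elements of $C$ which are conjugate in $\tilde C$ are conjugate in $C$. Hence $(s,n)\mapsto(\ts,e+n)$ is injective on conjugacy classes.

Define a map of Grothendieck groups by
$$
R\,\cL(s,n,\rho)=\sum_{\tilde\rho}\,[\tilde\rho:\rho]\;\cL(\ts,e+n,\tilde\rho),
$$
where $\tilde\rho$ is admissible and $[\tilde\rho:\rho]$ is the multiplicity of $\rho$ in its restriction to $A(s,n)$.

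\begin{proposition}\label{slice}
Suppose that $q^3$ is not an eigenvalue of $s$. Then the map
$$
m:Z_{\ts}\times X_s\to X_{\ts},\qquad m(g,n)=\mathrm{Ad}(g)(e+n),
$$
is smooth. If $n$ is not subregular, then $R\,\cM(s,n)=\cM(\ts,e+n)$ in the Grothendieck group.
\end{proposition}

\begin{proof}
The centralizer of $f$ is $\mathfrak f_4^f=\mathfrak g_2\oplus\C f\oplus\C^7$, and $\ts$ acts on the summands by $\mathrm{Ad}(s)$, $q^{-1}$ and $q^{-2}s$. By the hypothesis its $q$-eigenspace there is $X_s$. The Slodowy slice is transversal, that is, $\mathfrak f_4=[\mathfrak f_4,x]+\mathfrak f_4^f$ for all $x\in e+\mathfrak f_4^f$. Taking $q$-eigenspaces for $x=e+n$ shows that $m$ is smooth.

In particular $m$ is open, so an orbit whose closure contains $e+n$ is the orbit of some $e+n'$. By the injectivity noted above, its inverse image is $Z_{\ts}\times Z_sn'$. Intersection complexes are compatible with smooth pull-back. Hence
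$$
\dim IC(Z_{\ts}(e+n'),\tilde\rho)_{e+n}=\sum_\rho\,[\tilde\rho:\rho]\,\dim IC(Z_sn',\rho)_n ,
$$
where $\rho$ runs through all irreducible representations of $A(s,n')$. By (K2) it remains to see that non-admissible $\rho$ contribute nothing when $\tilde\rho$ is admissible.

By the table the only such $\rho$ is the sign character of $S_3$. There $X_s$ is the space of binary cubics, and $n'$ lies in the open orbit $GL_2(\C)/S_3$. This local system is clean, that is, its stalks at the other orbits vanish \cite{Lu}. One can also see this directly. Near a point of one of the three other orbits, the $S_3$-cover of the open orbit has the homotopy type of $GL_2(\C)$, of the complement of the mirrors of $S_3$, or of three copies of $\C^\times$. The sign character occurs in the cohomology of none of these.
\end{proof}

\section{$\Theta$-lifts when $q^3$ is not an eigenvalue}

Let $\hTheta(Y)$ be the result of applying the Iwahori--Matsumoto involution to $\Theta(\widehat Y)$. This is an exact functor on Iwahori-spherical representations of finite length, and it kills no non-zero object. If $q^3$ is not an eigenvalue of $s$, then every $a$ with Satake parameter $s$ is good.

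\begin{lemma}\label{langlands}
Suppose that $q^3$ is not an eigenvalue of $s$, and that $n$ is zero or a long root vector. Then $\hTheta\,\cM(s,n)=\cM(\ts,e+n)$ in the Grothendieck group, and $\hTheta\,\cL(s,n)\cong\cL(\ts,e+n)$.
\end{lemma}

\begin{proof}
The representation $\cL(s,n)$ is the image of a map $Y\to Y^\vee$, where $Y=I(a)$ or $I_2(t,\St)$ with $a$ or $t$ dominant. By Proposition \ref{induced}, $\hTheta(Y)$ is induced from a dominant twist of the Steinberg representation of $L$ or $L_2$. Likewise $\hTheta(Y^\vee)$ is induced from the inverse twist. The element $e+n$ is regular in the dual of this Levi subgroup, so (K3) gives the first statement.

Since $A(\ts,e+n)$ is trivial, $\hTheta(Y)$ is a standard module. Its Langlands quotient $\cL(\ts,e+n)$ occurs in it once. As $-1$ is in the Weyl group, this is also the unique irreducible submodule of $\hTheta(Y^\vee)$. Now $\hTheta\,\cL(s,n)$ is a non-zero quotient of $\hTheta(Y)$ and a submodule of $\hTheta(Y^\vee)$, so it equals $\cL(\ts,e+n)$.
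\end{proof}

By induction in stages,
$$
D(1,t-\tfrac12)=\Ind_{Q_1}^{F_4}(\Sigma\otimes\nu_t).
$$
Here $\nu_t$ is the character $(t,0,0,0)$ of $L_1$, and $\Sigma$ is a fixed representation of $L_1$ induced from a character of $L$.

\begin{proposition}\label{split}
There is an exact sequence $0\to\Sigma_0\to\Sigma\to\Sigma_+\oplus\Sigma_-\to0$ with $\Sigma_0,\Sigma_\pm$ irreducible and distinct, and $\Sigma_+$ spherical. The $\widehat\Sigma_\pm$ are the two square-integrable representations attached to $C_3(a_1)$. For $t\neq-\tfrac52,-\tfrac72$,
\begin{align*}
\Theta(I_1(t,\St))&\cong\Ind_{Q_1}^{F_4}(\Sigma_0\otimes\nu_t),\\
\Theta(I_1(t,\one))&\cong\Ind_{Q_1}^{F_4}(\Sigma_+\otimes\nu_t)\oplus\Ind_{Q_1}^{F_4}(\Sigma_-\otimes\nu_t).
\end{align*}
\end{proposition}

\begin{proof}
For generic $t$ the space $X_s$ is a line, spanned by a short root vector $n$. By Proposition \ref{slice}, $\cM(\ts,e)$ has three composition factors, namely $\cL(\ts,e)$ and $\cL(\ts,e+n,\pm)$. Induction from $Q_1$ preserves irreducibility for generic $t$. So $\Sigma$ has three composition factors $\Sigma_0,\Sigma_\pm$, whose involutes have the corresponding parameters. We let $+$ denote the trivial character.

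The element $e+n$ is distinguished in the dual of $L_1$ and lies in the open orbit. So the $\widehat\Sigma_\pm$ are square-integrable and $\Sigma_+$ is spherical. The module $\widehat\Sigma$ is induced from an antidominant twist of $\St$, so $\widehat\Sigma_0$ is its unique irreducible submodule. The quotient has a central character and square-integrable composition factors. It is therefore unitary, hence semisimple. This gives the exact sequence.

For generic $t$ the involute of $I_1(t,\St)$ is $\cL(s,0)$. By Lemma \ref{langlands} the two submodules
$$
\Theta(I_1(t,\St))\qquad\text{and}\qquad\Ind_{Q_1}^{F_4}(\Sigma_0\otimes\nu_t)
$$
of $D(1,t-\frac12)$ are then isomorphic. They coincide, since this representation occurs only once.

Now let $\mathcal A$ be $\C[q^t,q^{-t}]$ localized away from $t=-\frac52,-\frac72$, and form all these modules over $\mathcal A$. Proposition \ref{induced} still applies. Both submodules have torsion-free quotient. For the first, this holds because $I_1(t,\one)$ is torsion-free and $\Theta$ is exact. On the vectors fixed by an open compact subgroup, they are therefore direct summands of a free $\mathcal A$-module of finite rank. They agree at almost all $t$, so they are equal. Since $\Theta$ commutes with specialization, both formulas follow.
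\end{proof}

\begin{theorem}\label{formula}
Let $\pi$ be an irreducible representation of $G_2$ with $\widehat\pi=\cL(s,n,\rho)$. If $q^3$ is not an eigenvalue of $s$, then $\Theta(\pi)$ is semisimple, and
$$
\widehat{\Theta(\pi)}\cong\bigoplus_{\tilde\rho}\,[\tilde\rho:\rho]\;\cL(\ts,e+n,\tilde\rho).
$$
\end{theorem}

\begin{proof}
Let $n$ be a short root vector. Then $\cM(s,n)$ has the class of $I_1(t,\St)$ with $\mathrm{Re}\,t\geq0$. By Proposition \ref{split},
\begin{equation}\label{two}
\hTheta(I_1(t,\St))\cong\Ind_{Q_1}^{F_4}(\widehat\Sigma_+\otimes\nu_t)\oplus\Ind_{Q_1}^{F_4}(\widehat\Sigma_-\otimes\nu_t).
\end{equation}
By (K3) this has the class of $\cM(\ts,e+n)$. Together with Lemma \ref{langlands} and Proposition \ref{slice}, this shows that $\hTheta$ and $R$ agree on the following classes:
\begin{itemize}
\item $\cM(s,n)$, for $n$ not subregular;
\item $\cL(s,n)$, for $n$ zero or a long root vector.
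\end{itemize}
We claim that these span the Grothendieck group of representations with parameter $s$. By triangularity it is enough to obtain the square-integrable representations. The last line of \eqref{muic}, with $j=2$, gives $\delta_2$ and $\delta_3$. The other lines give in turn
\begin{align*}
\delta'&=I_1(\tfrac12,\St)-I_2(\tfrac12,\St)+J_2,\\
J_1&=I(0,1)-I_2(\tfrac12,\St)-J_0-\delta',\\
\delta&=I_2(\tfrac12,\St)-J_2-J_1 .
\end{align*}
So $\hTheta=R$, and the formula holds in the Grothendieck group.

It remains to prove semisimplicity. If $n$ is zero or a long root vector, the lift is irreducible. If $n$ is a short root vector, $\hTheta\,\cL(s,n)$ is a quotient of the sum \eqref{two} of two standard modules. Its composition factors are their Langlands quotients, each of which occurs only once in the sum. So it is their direct sum. If $n$ is subregular, then $e+n$ is distinguished and all the composition factors are square-integrable. The module is then unitary, hence semisimple.
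\end{proof}

\section{$\Theta$-lifts when $q^3$ is an eigenvalue}

Here we argue with Jacquet modules, in the manner of \cite{HS,Ha}. An \emph{exponent} of a representation of $F_4$ is a character in its normalized Jacquet module for the opposite Borel subgroup. Let $\cW$ be the Weyl group, with simple reflections $w_j$. In particular
$$
w_2\lambda=(\lambda_1+\lambda_2,-\lambda_2,\lambda_3+\lambda_2,\lambda_4),\qquad
w_3\lambda=(\lambda_1,\lambda_2+2\lambda_3,-\lambda_3,\lambda_4+\lambda_3).
$$
We use the following standard facts.
\begin{enumerate}
\item[(E1)] Every non-zero quotient of $I_{F_4}(\lambda)$ has the exponent $\lambda$. So if only one of its composition factors, counted with multiplicity, has this exponent, then it has a unique irreducible quotient.
\item[(E2)] The exponents of an induced representation are the $w\mu$, where $\mu$ is an exponent of the inducing representation and $w$ keeps the simple coroots of the Levi subgroup positive. The stabilizer $\cW_\lambda$ is generated by the reflections in the coroots which vanish on $\lambda$. Since $-1\in\cW$, a representation and its dual have the same exponents.
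\item[(E3)] If no positive coroot takes the value $-1$ on $\lambda$, then $I_{F_4}(\lambda)$ has a unique irreducible quotient, and it is spherical. Indeed, the rank one intertwining operators which move $\lambda$ to the dominant chamber are then isomorphisms.
\item[(E4)] If $\lambda_j\neq\pm1$, then $\lambda$ and $w_j\lambda$ have the same multiplicity in any representation. If $\lambda_j=0$, the multiplicity is even.
\item[(E5)] Let the nodes $j,l$ form a diagram $A_2$, and let $(\lambda_j,\lambda_l)=(0,1)$. The only irreducible representation of the corresponding Levi subgroup with exponent $\lambda$ is a quotient of the principal series of $\lambda$, and has exponents $\lambda,\lambda,w_l\lambda$. It is induced from the character with exponent $w_l\lambda$ of the Levi subgroup with node $j$.
\end{enumerate}
The last two come from the representation theory of $GL_2$ and $GL_3$.

Let $a$ be dominant, and suppose that $q^3$ is an eigenvalue of its Satake parameter $s$. Checking when a coroot takes the value $1$, we find that $I(a)$ is reducible only for
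$$
a=(1+\epsilon,2+\epsilon),\quad(2,3),\quad(3,4),\quad(1,3),\quad(1,2).
$$
The module $D(a)$ has exactly one spherical composition factor, which we call $\sigma_s$. We treat the parameter $(1,2)$ of the trivial representation first.

\begin{proposition}\label{trivial}
The four composition factors of $I(1,2)$ have irreducible and pairwise distinct lifts $\theta$. Moreover $\theta(\one)=\sigma_s$.
\end{proposition}

\begin{proof}
Put $J'=J_2(\frac32,\St)$ and $J''=J_1(\frac52,\St)$. By \cite{Mu} there are exact sequences
$$
0\to J''\to I_2(\tfrac32,\one)\to\one\to0,\qquad 0\to\St\to I_2(\tfrac32,\St)\to J'\to0 .
$$
By exactness the composition factors of $D(1,2)$ are those of $\Theta(\one)$, $\Theta(J')$, $\Theta(J'')$ and $\Theta(\St)$ together.

\emph{The trivial representation.} $\Theta(\one)$ is a quotient of $\Ind_{Q_2}^{F_4}|\det|^{3/2}$. This is a quotient of the representation induced from the character with exponent $\lambda(1,2)=(1,-1,1,1)$ of the Levi subgroup with node $1$. By (E5) for the nodes $1,2$, that is a quotient of $I_{F_4}(0,1,0,1)$. By (E3), $\theta(\one)=\sigma_s$.

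\emph{The representation $J'$.} $\Theta(J')$ is a quotient of $X=\Ind_{Q_2}^{F_4}(\St\otimes|\det|^{3/2})$, which is a quotient of $I_{F_4}(\lambda')$ with $\lambda'=\lambda(2,1)=(-1,0,1,1)$. The group $\cW_{\lambda'}$ has order four. It is generated by $w_2$ and the reflection $r$ in $\beta_1+\beta_2+\beta_3$. Both $r$ and $w_2r$ make $\beta_1$ negative, since $r\beta_1=-\beta_1-2\beta_2-2\beta_3$. So $\lambda'$ has multiplicity at most two in $X$. By (E4) only one composition factor $\sigma'$ of $X$ has this exponent. Hence $\sigma'$ is the unique irreducible quotient of $X$, it occurs once, and it is self-dual by (E2). Thus $\theta(J')=\sigma'$.

\emph{The representation $J''$.} It is a quotient of $I(-1,3)$, and $(-1,3)$ is good. So $\Theta(J'')$ is a quotient of $D(-1,3)$, which has the same composition factors as $D(1,2)$. Put $\lambda''=\lambda(-1,3)=(4,-3,1,1)$. The group $\cW_{\lambda''}$ has order four. It is generated by the reflections $r_1$ in $\beta_2+2\beta_3+\beta_4$ and $r_2$ in $\beta_1+2\beta_2+2\beta_3$. We have
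$$
r_1\beta_3=r_2r_1\beta_3=-\beta_2-\beta_3-\beta_4 ,
$$
so $\lambda''$ has multiplicity at most two in $D(-1,3)$. On the other hand, two applications of (E5) and then two of (E4) show that $\sigma_s$ has the exponents
$$
(0,1,0,1),\quad(0,1,1,-1),\quad(1,-1,2,-1),\quad(1,3,-2,1),\quad(4,-3,1,1).
$$
So one occurrence of $\lambda''$ lies in $\Theta(\one)$, and $\Theta(J'')$ contains $\lambda''$ only once. By (E1), $\theta(J'')$ is irreducible. It also follows that $\theta(J'')$ occurs only once in $D(1,2)$.

\emph{The Steinberg representation.} It is a quotient of $I_2(-\frac32,\St)$. Proposition \ref{induced}(2) gives an exact sequence
$$
0\to X_0\to X^\vee\to\Theta(I_2(-\tfrac32,\St))\to X_1\to0,\qquad X_1=(V'\otimes\St)_{PGL_2}.
$$
Karasiewicz and Savin \cite[Theorem 1.1]{KS} proved that the lift of an irreducible tempered representation of $PGL_2$ to $F_4$ is irreducible. So $X_1$ is irreducible. By exactness of $\Theta$, the two middle terms both have the composition factors of $X$. Hence $X_0\cong X_1$. The unique irreducible submodule of $X^\vee$ is $\sigma'$, so $X_1\cong\sigma'$.

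Now $\sigma'$ occurs once in $X$ and is a quotient of $\Theta(J')$, so it does not occur in $\Theta(\St)$. Therefore $X^\vee\to\Theta(\St)$ is onto. But $X^\vee$ is a quotient of $D(-1,-2)$, whose involute is the standard module with Langlands quotient $\cL(\ts,e)$. So $\theta(\St)$ is the involute of $\cL(\ts,e)$, and it occurs once in $D(1,2)$.

Each of $\theta(\one)$, $\theta(J'')$ and $\theta(\St)$ occurs only once in $D(1,2)$, so the four lifts are distinct.
\end{proof}

\begin{theorem}\label{boundary}
Let $\pi$ be an irreducible Iwahori-spherical representation whose Satake parameter $s$ has the eigenvalue $q^3$.
\begin{enumerate}
\item $\theta(\pi)$ is irreducible, except that $\theta(I_1(\frac72,\one))$ is a sum of two distinct irreducible representations.
\item Distinct $\pi$ have lifts $\theta(\pi)$ with no common summand.
\item If $\pi$ is spherical, then $\sigma_s$ is a summand of $\theta(\pi)$, and $\Theta(\pi)$ is reducible.
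\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ be dominant with parameter $s$. We first prove everything except the last assertion of (3). By Proposition \ref{trivial} we may assume $a\neq(1,2)$.

Let $\pi$ be spherical and $a\neq(1,3)$. Then $\Theta(\pi)$ is a quotient of $D(a)$. By \eqref{values}, a positive coroot takes the value $-1$ on $\lambda(a)$ only if some short value is $0$ or $1$. This leaves only $a=(0,3)$. In all other cases (E3) gives $\theta(\pi)=\sigma_s$.

The module $D(0,a_2)$ is induced from a twist of a fixed representation of $L_1$. It is irreducible for generic $a_2$ by Lemma \ref{langlands}, so that representation of $L_1$ is irreducible. Being spherical, it is a quotient of the principal series of $L_1$ with dominant exponent. For $a_2=3$ this exponent is $w_3w_2(3,-2,1,1)=(1,0,1,0)$, and (E3) applies again.

Let $a$ be $(1+\epsilon,2+\epsilon)$, $(2,3)$ or $(3,4)$, and put $t=a_1+\frac12$. Then $I(a)$ has length two, and its non-spherical factor is $\pi=I_2(t,\St)$. Its lift is $\Ind_{Q_2}^{F_4}(\St\otimes|\det|^t)$, a quotient of $I_{F_4}(\lambda)$ with $\lambda=(-1,a_2-2,1,1)$. By \eqref{values}, $\cW_\lambda$ is trivial in the first and third cases. In the second it is generated by the reflection in $\beta_1+\beta_2$, which makes $\beta_1$ negative. So $\lambda$ has multiplicity one, and $\theta(\pi)$ is irreducible. It is not $\sigma_s$, which occurs in the lift of the spherical factor and only once in $D(a)$.

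Let $a=(1,3)$. The factors of $I(a)$ are $I_1(\frac72,\St)$ and $I_1(\frac72,\one)$, and their lifts are given by Proposition \ref{split}. The only positive coroot vanishing on $\lambda(a)=(2,-1,1,1)$ is $\beta_2+\beta_3$, so $\cW_{\lambda(a)}$ lies in the Weyl group of $L_1$. Let $*$ be one of $0,+,-$, and consider the Jacquet module of $\Ind_{Q_1}^{F_4}(\Sigma_*\otimes\nu_{7/2})$ along the parabolic opposite to $Q_1$. By (E2), its part with the same Satake parameter as $\Sigma\otimes\nu_{7/2}$ is just $\Sigma_*\otimes\nu_{7/2}$. So each of the three induced representations has a unique irreducible quotient, and these quotients are distinct. The spherical representation $\Sigma_+\otimes\nu_{7/2}$ is a quotient of the principal series of $L_1$ with exponent $w_2\lambda(a)=(1,1,0,1)$. By (E3) the corresponding quotient is $\sigma_s$.

It remains to show that $\Theta(\pi)\neq\sigma_s$ for spherical $\pi$. We compare the dimensions of the spaces of Iwahori-fixed vectors. Some Weyl conjugate of $a$ has the form $(3,c)$, and $\lambda(3,c)=(c-3,1,1,1)$. So $\sigma_s$ is a subquotient of a representation induced from a character of $L_1$, and has dimension at most $24$. If $\pi=I(a)$ or $I_2(t,\one)$, then $\Theta(\pi)$ has dimension $192$ or $96$. If $\pi=I_1(\frac72,\one)$, it has two quotients.

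Finally let $\pi=\one$. On the nodes $2,3,4$, both $\Sigma_+$ and $\Sigma_-$ have the exponent $(-1,1,1)$, being quotients of $\Sigma$. By (E5), $\Sigma_+$ also has the exponents $(1,0,1)$, $(1,0,1)$ and $(1,1,-1)$. So $\Theta(I_1(\frac52,\one))$ has dimension at least $5\cdot24=120$. The factors of $I_1(\frac52,\one)$ are $\one$ and $J'$. The module $\Theta(J')$ is a proper quotient of $X$, which has dimension $96$. Hence $\Theta(\one)$ has dimension at least $25$.
\end{proof}

\section{Howe duality for $G_2\times F_4$}

The last two sections together give the following answer. Recall that $J_0$ is the spherical subquotient of $I_1(\frac12,\one)$ and that $J_2=J_2(\frac12,\St)$.

\begin{theorem}\label{main}
Let $\pi$ and $\pi'$ be irreducible Iwahori-spherical representations of $G_2$.
\begin{enumerate}
\item $\Theta(\pi)$ is non-zero and of finite length, and $\theta(\pi)$ is multiplicity free.
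\item $\theta(\pi)$ is reducible if and only if $\pi$ is a subquotient of $I_1(t,\one)$ for some $t\neq\pm\frac52$. In that case it has two summands, except that $\theta(J_2)$ has three.
\item If $\pi\not\cong\pi'$, then $\theta(\pi)$ and $\theta(\pi')$ have no common summand unless $\{\pi,\pi'\}=\{J_0,J_2\}$. In that case they have exactly one.
\end{enumerate}
\end{theorem}

\begin{proof}
The Satake parameter $\ts$ of the lift determines $s$, so we may fix $s$. The parameter of $I_1(t,\one)$ has the eigenvalue $q^3$ exactly for $t=\pm\frac52,\pm\frac72$. So if $q^3$ is an eigenvalue of $s$, the result is Theorem \ref{boundary}.

Otherwise we apply Theorem \ref{formula} and the table in Section 5. The lift is irreducible if $n$ is zero or a long root vector, and if $\widehat\pi=\delta_3$. It has two summands if $n$ is a short root vector, and if $\widehat\pi=\delta_2$.

There remain $\widehat\pi=\delta$ and $\delta'$. The involution fixes $J_1$, the only factor which occurs twice in $I(0,1)$. So \eqref{muic} gives $\widehat J_0=\delta$ and $\widehat J_2=\delta'$. As $J_0$ is spherical, $\delta$ corresponds to the trivial representation of $S_3$, and $\delta'$ to the two-dimensional one. Label the representations of $S_4$ by partitions, and abbreviate $\cL(\ts,e+n,\tilde\rho)$ to $\cL(\tilde\rho)$. The branching rule gives
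$$
\widehat{\Theta(J_0)}=\cL(4)\oplus\cL(31),\qquad
\widehat{\Theta(J_2)}=\cL(31)\oplus\cL(22)\oplus\cL(211).
$$
Thus the lift is reducible exactly when $\widehat\pi$ is a subquotient of some $I_1(t,\St)$, by \eqref{muic}. This proves (1) and (2). Since $(\ts,e+n)$ determines $(s,n)$, the only common summand is the involute of $\cL(31)$, which proves (3).
\end{proof}

For spherical representations the answer can be read off from the Satake parameter.

\begin{theorem}\label{spherical}
Let $\pi$ be any irreducible spherical representation of $G_2$, with Satake parameter $s$. Let $\sigma_s$ be the irreducible spherical representation of $F_4$ with Satake parameter $\ts$.
\begin{enumerate}
\item If $q$ is an eigenvalue of $s$ and $\pi\neq\one$, then $\theta(\pi)$ is the sum of $\sigma_s$ and one irreducible non-spherical representation. In all other cases $\theta(\pi)=\sigma_s$.
\item $\Theta(\pi)$ is irreducible if and only if neither $q$ nor $q^3$ is an eigenvalue of $s$.
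\end{enumerate}
In particular the induced representation in \cite[Theorem 8.1]{MS} is always irreducible.
\end{theorem}

\begin{proof}
The representation $\pi$ is a subquotient of some $I_1(t,\one)$ exactly when $q$ is an eigenvalue, and $t=\pm\frac52$ gives $\pi=\one$. So Theorem \ref{main} gives the number of summands of $\theta(\pi)$. At most one of them is spherical, since $D(a)$ has only one spherical composition factor.

If $q^3$ is an eigenvalue, the remaining assertions are Theorem \ref{boundary}(3). If it is not, then $\Theta(\pi)=\theta(\pi)$ by Theorem \ref{formula}, and $\widehat\pi=\cL(s,n,1)$ with $n$ in the open orbit. By Proposition \ref{slice}, $e+n$ is also in the open orbit. So the summand $\cL(\ts,e+n,1)$ in Theorem \ref{formula} is the involute of $\sigma_s$.

Finally, the induced representation in \cite{MS} is $D(a)=\Theta(I(a))$ with $a$ imaginary. Then $I(a)$ is irreducible and spherical, and all eigenvalues of $s$ have absolute value one.
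\end{proof}

\end{document}
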